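\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\co}{{\bullet}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Poc}{\mathsf{Poc}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sep}[1]{\langle #1\rangle}

\title[Universal sentences about median algebras]{Universal sentences about
median algebras: profinite transfer and first-order correspondence}
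\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every finite subalgebra of the profinite completion of a median
algebra embeds into the algebra itself, and that the embedding can be made to
respect a basepoint. Hence a median algebra and its profinite completion
satisfy the same universal sentences. This removes the hypothesis on finite
quotients from the transfer theorem of Teheux and answers one of his
questions. If its intervals have finite rank, the algebra is even
existentially closed in its completion. We then show that every universal
sentence corresponds, on bounded poc sets, to a first-order $\forall\exists$
sentence that can be computed from it. Such correspondents were known for the
sentences equivalent to positive universal ones. Examples show that transfer
fails in general with two parameters and for other compactifications, and that
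transfer and correspondence both fail after one quantifier alternation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The dualities of Isbell \cite{Isbell} and Werner \cite{Werner} attach to a
median algebra $\alg{A}$ the bounded poc set $\alg{A}^+$ of its prime convex
subsets, and to a bounded poc set $\alg{X}$ the median algebra $\alg{X}_+$ of
its ultrafilters. For the vertex set of a $\mathrm{CAT}(0)$ cube complex, the
double dual $(\alg{A}^+)_+$ is the Roller compactification \cite{Roller}.
Teheux \cite{Teheux} identified the double dual of an arbitrary median algebra
with its profinite completion $\hat{\alg{A}}$, and raised two problems
modelled on modal logic. The \emph{transfer} problem asks which sentences pass
from $\alg{A}$ to $\hat{\alg{A}}$. The \emph{correspondence} problem asks for
which sentences $\varphi$ the condition $\alg{X}_+\models\varphi$ is a
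first-order property of $\alg{X}$.

His transfer theorem \cite[Theorem~7.4]{Teheux} states that a universal
sentence holds in $\hat{\alg{A}}$ provided it holds in all the finite
quotients of $\alg{A}$. It accounts for the preservation of rank observed in
the geometric literature \cite{Bowditch,Fioravanti}. His correspondence result
\cite[Proposition~8.2]{Teheux} covers the universal sentences that are
preserved by homomorphic images. Those among them that have a model are
equivalent to positive universal sentences \cite[Corollary~8.3]{Teheux}. Both
problems were left open for the other universal sentences
\cite[Question~8.4]{Teheux}, the test case being the sentence $\sigma$ that
excludes the star with four leaves as a subalgebra.

The transfer problem has an older relative in lattice theory. Gaskill
\cite{Gaskill} showed that a distributive lattice has the same finite
sublattices as its ideal lattice, and Nelson \cite{Nelson} showed that its
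embedding into the ideal lattice is pure. Wehrung \cite{Wehrung} reviews and
extends this work, and the analogous problem for MacNeille completions is
studied in \cite{BHIL}. The profinite completion replaces each interval by its
canonical extension \cite[Theorem~5.9]{Teheux}, so it adds directed joins and
directed meets at the same time. The analogue of Nelson's theorem is false for
it (Example~\ref{ex:fence}).

The aim of this paper is to solve both problems for all universal sentences.
Section~\ref{sec:prelim} collects the facts on duality that we need.

Section~\ref{sec:finite} contains the main construction. For every median
algebra $\alg{A}$ and every $a\in A$, each finite subalgebra of
$\hat{\alg{A}}$ that contains $a$ embeds into $\alg{A}$ by a map fixing $a$
(Theorem~\ref{thm:embed}). We also introduce narrow median algebras, which
include those whose intervals have finite rank. For them the embedding can be
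chosen arbitrarily close to the inclusion, and fixing all the elements that
already lie in $\alg{A}$ (Theorem~\ref{thm:approx}).

Section~\ref{sec:transfer} deduces our main result, Theorem~\ref{thm:transfer}.
A universal sentence, possibly with one parameter, holds in $\hat{\alg{A}}$ if
and only if it holds in $\alg{A}$. This answers \cite[Question~8.4(3)]{Teheux}.
A narrow algebra is moreover existentially closed in its completion, to which
it transfers all $\exists\forall$ sentences and a syntactic class of
$\forall\exists$ sentences. As a corollary, Gaskill's theorem holds for
canonical extensions (Corollary~\ref{cor:lattices}). Three examples mark the
limits of these statements.

Section~\ref{sec:corr} computes a $\forall\exists$ correspondent for every
universal sentence (Theorem~\ref{thm:corr}). In particular $\sigma$ has one,
which answers the second part of \cite[Question~8.4(2)]{Teheux}. The section
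ends with a negative answer to the second part of
\cite[Question~8.4(1)]{Teheux}. Section~\ref{sec:conclusion} records what
remains open.

\section{Median algebras, poc sets and basepoints}\label{sec:prelim}

\subsection{Duality}

We follow the notation of \cite{Teheux}. A \emph{median algebra} is a nonempty
algebra $\alg{A}=(A,m)$ that embeds into a power of $\{0,1\}$ with the
majority operation. Finitely generated median algebras are finite. A subset of
$A$ is \emph{prime convex} if its characteristic function is a homomorphism.
The \emph{interval} $[a;c]$ is the set of $x$ with $m(a,x,c)=x$, and the
\emph{rank} of $\alg{A}$ is the supremum of the $n$ such that $\{0,1\}^n$
embeds into $\alg{A}$.

A \emph{bounded poc set} $\alg{X}$ is a poset with bounds $0\neq1$ and an
order reversing involution ${}^\co$ such that $h\leq h^\co$ only for $h=0$.
Morphisms preserve the order, the involution and the bounds. Elements other
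than $0$ and $1$ are \emph{proper}. Two elements $h$ and $k$ are
\emph{transverse} if $h$ is comparable neither with $k$ nor with $k^\co$. An
\emph{ultrafilter} is an up-set that contains exactly one element of each pair
$\{h,h^\co\}$. If $h\not\leq k$, then some ultrafilter contains $h$ and omits
$k$ \cite[Theorem~6.10]{Isbell}. The ultrafilters form a closed median
subalgebra $\alg{X}_+$ of $\{0,1\}^X$.

The prime convex subsets of $\alg{A}$, including $\emptyset$ and $A$, form a
bounded poc set $\alg{A}^+$ under inclusion and complementation. We write
$\alg{A}^*$ when it carries its topology of closed subspace of $\{0,1\}^A$.
The next statement gathers Theorem~3.4, Corollary~4.6 and Proposition~4.8(3)
of \cite{Teheux}. Its first item is the duality of \cite{Isbell,Werner}.

\begin{theorem}\label{thm:known}
Let $\alg{A}$ be a median algebra.
\begin{enumerate}
\item\label{it:clopen} The map $a\mapsto\{h\mid a\in h\}$ is an isomorphism
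from $\alg{A}$ onto the algebra of clopen ultrafilters of $\alg{A}^*$. Every
finite bounded poc set $\alg{X}$ is isomorphic to $(\alg{X}_+)^+$.
\item With this embedding, $(\alg{A}^+)_+$ is the profinite completion
$\hat{\alg{A}}$. In particular, $\alg{A}$ is dense in it.
\item\label{it:sepfin} If $\alg{A}$ is finite, then the only substructure of
$\alg{A}^+$ that separates the points of $A$ is $\alg{A}^+$.
\end{enumerate}
\end{theorem}

From now on $\hat{\alg{A}}$ stands for $(\alg{A}^+)_+$, and $\alg{A}$ is
regarded as a subalgebra of it.

\begin{lemma}\label{lem:onto}
Let $\alg{B}$ be a finite median algebra and $\alg{X}$ a bounded poc set. If
$\alg{B}$ is a subalgebra of $\alg{X}_+$, then
$h\mapsto\{x\in B\mid h\in x\}$ is a morphism from $\alg{X}$ onto $\alg{B}^+$.
Conversely, if some morphism maps $\alg{X}$ onto $\alg{B}^+$, then $\alg{B}$
embeds into $\alg{X}_+$.
\end{lemma}
\begin{proof}
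The first map is a morphism whose image separates the points of $B$, so it is
onto by Theorem~\ref{thm:known}\eqref{it:sepfin}. If
$f\colon\alg{X}\to\alg{B}^+$ is a surjective morphism, then
$x\mapsto\{h\mid x\in f(h)\}$ is an embedding.
\end{proof}

\subsection{Basepoints}

Fix $a\in A$ and consider the compact ordered space
\[
  X_a:=\{h\in\alg{A}^*\mid a\notin h\}.
\]
For $h\in X_a$, we write $\up h$ for the set of members of $X_a$ that contain
$h$. It is closed. For $c\in A$, we write $\sep{c}$ for the clopen up-set
$\{h\in X_a\mid c\in h\}$. It determines $c$, and $\sep{a}$ is empty. The
following facts are standard.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item\label{it:point} If $W$ is a clopen up-set of $X_a$ and
$h\cap k\neq\emptyset$ for all $h,k\in W$, then $W=\sep{c}$ for some $c\in A$.
\item\label{it:inter} A closed up-set of $X_a$ is the intersection of the
clopen up-sets that contain it.
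\item\label{it:min} Every element of a closed subset of $X_a$ lies above a
minimal element of that subset.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:point} The set $u=W\cup\{k^\co\mid k\in X_a\setminus W\}$ is clopen
and contains exactly one element of each complementary pair. Any two of its
members meet. This is assumed for two members of $W$, two members outside $W$
share $a$, and $h\in W$ meets $k^\co$ for $k\in X_a\setminus W$ because
$h\not\subseteq k$. Hence $u$ is an up-set, and
Theorem~\ref{thm:known}\eqref{it:clopen} applies.

\eqref{it:inter} If $k$ lies outside the closed up-set $S$, then the sets
$\sep{c}$ with $c\notin k$ cover $S$. The union of a finite subcover omits $k$.

\eqref{it:min} Principal down-sets are closed, so by compactness every
nonempty chain in a closed set has a lower bound in that set. Now apply Zorn's
Lemma.
\end{proof}

\begin{definition}
A median algebra $\alg{A}$ is \emph{narrow} if, for all $a,c\in A$, there is
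no infinite antichain of prime convex subsets that contain $c$ and omit $a$.
\end{definition}

If $h$ contains $c$ and omits $a$, then $x\in h$ is equivalent to
$m(a,x,c)\in h$. An antichain of such sets therefore induces an antichain of
the same size on $[a;c]$, whose members are pairwise transverse. The number of
pairwise transverse proper prime convex subsets of a median algebra is bounded
by its rank \cite[Lemma~8.2.1]{Bowditch}. Thus $\alg{A}$ is narrow as soon as
each of its intervals has finite rank. This covers the median algebras of
finite rank and the vertex sets of all $\mathrm{CAT}(0)$ cube complexes.

\section{Finite subalgebras of the profinite completion}\label{sec:finite}

Let $\alg{A}$ be a median algebra, let $a\in A$, and let $\alg{B}$ be a finite
subalgebra of $\hat{\alg{A}}$ that contains $a$. Let $P$ be the set of
nonempty prime convex subsets of $\alg{B}$ that omit $a$, ordered by
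inclusion. It separates the points of $B$. The \emph{trace} of $h\in X_a$ is
\[
  t(h):=\{x\in B\mid h\in x\}.
\]
For $c\in B\cap A$, the condition $c\in t(h)$ just means $c\in h$. By
Lemma~\ref{lem:onto}, the map $t\colon X_a\to P\cup\{\emptyset\}$ is onto,
preserves inclusion, and sends disjoint sets to disjoint sets. It is not
continuous unless $B\subseteq A$, and our task is to replace it by a
continuous map with the same three properties.

\subsection{Coherent families}

\begin{definition}
Let $Q$ be an up-set of $P$. A family $(S_p)_{p\in Q}$ of up-sets of $X_a$ is
\emph{coherent} if the following conditions hold for all $p,q\in Q$.
\begin{enumerate}
\item[(C1)] $S_p\cap S_q\subseteq\bigcup\{S_r\mid r\in Q,\ r\supseteq p\cup q\}$.
\item[(C2)] If $p\cap q\neq\emptyset$, then $h\cap k\neq\emptyset$ for all
$h\in S_p$ and $k\in S_q$.
\end{enumerate}
\end{definition}

Condition (C1) is automatic when $p$ and $q$ are comparable. Condition (C2) is
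automatic when each $S_p$ is contained in the up-set
\[
  U_p:=\{h\in X_a\mid p\subseteq t(h)\}.
\]
The plan is to shrink the sets $U_p$ to a coherent family of closed sets, and
then to enlarge these to clopen sets. We begin with the enlargement. It is a
median counterpart, in dual form, of the theorems of Gaskill and Nelson
\cite{Gaskill,Nelson}.

\begin{lemma}\label{lem:enlarge}
Let $(S_p)_{p\in P}$ be a coherent family of closed up-sets, and let
$O_p\supseteq S_p$ be open subsets of $X_a$. There is a homomorphism
$g\colon\alg{B}\to\alg{A}$ with $g(a)=a$ such that, for all $p\in P$ and
$h\in X_a$,
\begin{equation}\label{eq:control}
  h\in S_p\implies p\subseteq g^{-1}(h),
  \qquad\text{and}\qquad
  g^{-1}(h)=p\implies h\in O_p.
\end{equation}
\end{lemma}
\begin{proof}
We replace the sets $S_p$ by larger clopen up-sets inside $O_p$, one at a time
and from the top of $P$ downwards, keeping the family coherent. Suppose that
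$S_r$ is already clopen for all $r\supsetneq p$. Let $D$ be the closed set of
pairs $(h,k)\in X_a^2$ with $h\cap k=\emptyset$. Enlarging $S_p$ does no harm
where it occurs on the right of (C1). So an up-set $W\supseteq S_p$ can
replace $S_p$ provided that
\begin{itemize}
\item $W$ misses $X_a\setminus O_p$;
\item $W$ misses $S_q\setminus\bigcup\{S_r\mid r\supseteq p\cup q\}$ for each
$q$ incomparable with $p$;
\item $W\times W$ misses $D$, and so does $W\times S_q$ for each $q\neq p$
that meets $p$.
\end{itemize}
The sets to be missed are closed, in the second item because every $r$ that
occurs there strictly contains $p$. These finitely many requirements hold for
$W=S_p$. By Lemma~\ref{lem:base}\eqref{it:inter}, the set $S_p$ is the
intersection of a down-directed family of clopen up-sets. By compactness, one
of them meets all the requirements.

We end with a coherent family of clopen up-sets $W_p$ such that
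$S_p\subseteq W_p\subseteq O_p$. By (C2) and
Lemma~\ref{lem:base}\eqref{it:point}, the formula
\[
  \sep{g(x)}=\bigcup\{W_p\mid p\in P,\ x\in p\}
\]
defines a map $g\colon B\to A$, and $g(a)=a$. For $h\in X_a$, the set
$g^{-1}(h)$ is the union of the $p\in P$ with $h\in W_p$. By (C1), either
there is no such $p$ or there is a greatest one. This proves
\eqref{eq:control}. It also shows that preimages of prime convex subsets are
prime convex. As these separate the points of $A$, the map $g$ is a
homomorphism.
\end{proof}

For the shrinking step we close a finite set under minimal upper bounds, a
device familiar from domain theory \cite{Plotkin}. Here the process stops
because it is applied only to pairs with incomparable traces.

\begin{lemma}\label{lem:shrink}
Let $Q$ be an up-set of $P$. Assume that $\up h\cap\up k$ has no infinite
antichain whenever $t(h)$ and $t(k)$ are incomparable members of $Q$. For
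every finite set $G\subseteq t^{-1}(Q)$, there is a coherent family
$(T_p)_{p\in Q}$ of closed up-sets such that $T_p\subseteq U_p$ for all
$p\in Q$ and $h\in T_{t(h)}$ for all $h\in G$.
\end{lemma}
\begin{proof}
We define finite sets $H_r\subseteq t^{-1}(r)$, for $r\in Q$, from the bottom
of $Q$ upwards. An element of trace $r$ is put in $H_r$ if it belongs to $G$,
or if it is minimal in $\up h\cap\up k$ for some $h\in H_p$ and $k\in H_q$,
where $p$ and $q$ are incomparable members of $Q$ contained in $r$. Such $p$
and $q$ are strictly below $r$, so the recursion is well founded, and $H_r$ is
finite by the assumption.

Let $T_r=\bigcup\{\up h\mid h\in H_r\}$. It is a closed up-set contained in
$U_r$, so (C2) holds. Let $p$ and $q$ be incomparable and let
$l\in T_p\cap T_q$, say $l\in\up h\cap\up k$ with $h\in H_p$ and $k\in H_q$.
By Lemma~\ref{lem:base}\eqref{it:min}, there is a minimal element $l_0$ of
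$\up h\cap\up k$ below $l$. Its trace $r$ contains $p\cup q$. Hence $r\in Q$
and $l_0\in H_r$, so that $l\in T_r$. This proves (C1).
\end{proof}

\subsection{Two embedding theorems}

The only obstacle to Lemma~\ref{lem:shrink} is an infinite antichain in a
fibre of $t$. The next proof turns this obstacle to advantage. An infinite
antichain of trace $p$ leaves enough room to realize every member of $P$ below
$p$, so the lower fibres can be discarded.

\begin{theorem}\label{thm:embed}
Let $\alg{A}$ be a median algebra and let $a\in A$. For every finite
subalgebra $\alg{B}$ of $\hat{\alg{A}}$ that contains $a$, there is an
embedding $g\colon\alg{B}\to\alg{A}$ with $g(a)=a$.
\end{theorem}
\begin{proof}
Call $p\in P$ \emph{wide} if $t^{-1}(p)$ contains an infinite antichain. Let
$M$ be the set of maximal wide elements, let $R$ be the set of members of $P$
that are contained in no wide element, and let $Q=M\cup R$. Then
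\begin{equation}\label{eq:above}
  \text{every member of $P$ strictly above a member of $Q$ lies in $R$.}
\end{equation}
So $Q$ is an up-set, in which the members of $M$ are minimal. If $t(h)$ and
$t(k)$ are incomparable members of $Q$, then $\up h\cap\up k$ is contained in
$t^{-1}(R)$, a finite union of sets without infinite antichains. Thus $Q$
satisfies the assumption of Lemma~\ref{lem:shrink}.

\textit{The family.} For $p\in Q$ set $p'=p$, and for $p\in P\setminus Q$
choose $p'\in M$ with $p\subseteq p'$. If $p\neq q$ and $p'=q'$, then $p'$ is
wide. We can therefore choose elements $h_p\in t^{-1}(p')$, for $p\in P$, so
that $h_p$ and $h_q$ are incomparable whenever $p\neq q$ and $p'=q'$. Let
$(T_p)_{p\in Q}$ be given by Lemma~\ref{lem:shrink} for
$G=\{h_p\mid p\in P\}$, and define closed up-sets
\[
S_p:=\begin{cases}
 T_p & \text{if } p\in R,\\
 \up h_p\cup\bigcup\{\up h_q\cap\up h_r\mid q\neq r,\ q'=r'=p\}
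   & \text{if } p\in M,\\
 \up h_p & \text{if } p\notin Q.
\end{cases}
\]

\textit{Coherence.} In all three cases
$h_p\in S_p\subseteq T_{p'}\subseteq U_{p'}\subseteq U_p$, which gives (C2).
For (C1), let $p$ and $q$ be incomparable and let $l\in S_p\cap S_q$. If
$p'=q'$, then neither $p$ nor $q$ equals $p'$, so both lie outside $Q$, and
$l\in\up h_p\cap\up h_q\subseteq S_{p'}$. If $p'\neq q'$, then the coherence
of $(T_p)_{p\in Q}$ gives $r\supseteq p'\cup q'$ with $l\in T_r$. This $r$ is
strictly above $p'$ or $q'$, so $r\in R$ by \eqref{eq:above}, and $l\in S_r$.

\textit{Injectivity.} We claim that $h_p\in S_q$ implies $q\subseteq p$. From
$S_q\subseteq U_{q'}$ we get $q\subseteq q'\subseteq t(h_p)=p'$, which settles
the case $p\in Q$. If $p\notin Q$, then $p'\in M$ is minimal in $Q$, so
$q'=p'$ and $q\notin R$. By the definition of $S_q$, the element $h_p$ then
lies above $h_q$, or above two distinct members of the antichain
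$\{h_r\mid r'=p'\}$. Since $h_p$ belongs to this antichain, the second case is
impossible and the first one forces $q=p$.

By the claim, the open set $O_q:=X_a\setminus\{h_p\mid q\not\subseteq p\}$
contains $S_q$. Let $g$ be given by Lemma~\ref{lem:enlarge}. For $p\in P$, the
set $q=g^{-1}(h_p)$ contains $p$ by the first half of \eqref{eq:control}, so
$q\in P$. The second half gives $h_p\in O_q$, whence $q\subseteq p$. Thus
$g^{-1}(h_p)=p$ for all $p\in P$. As $P$ separates the points of $B$, the
homomorphism $g$ is injective.
\end{proof}

For narrow algebras no fibre has to be discarded, and the embedding can be
controlled.

\begin{theorem}\label{thm:approx}
Let $\alg{A}$ be a narrow median algebra, let $\alg{B}$ be a finite subalgebra
of $\hat{\alg{A}}$, and let $F$ be a finite subset of $\alg{A}^+$. There is an
embedding $g\colon\alg{B}\to\alg{A}$ that fixes every element of $B\cap A$ and
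such that the ultrafilters $g(x)$ and $x$ agree on $F$ for every $x\in B$.
\end{theorem}
\begin{proof}
Enlarging $\alg{B}$, we may assume that it contains some $a\in A$. Passing to
complements and enlarging $F$, we may assume that $F\subseteq X_a$ and
$P\subseteq t(F)$. An element $h$ of $X_a$ with nonempty trace contains some
$c\in A$, and then $\up h\subseteq\sep{c}$ has no infinite antichain. So
Lemma~\ref{lem:shrink} applies with $Q=P$. Let $G$ consist of the members of
$F$ with nonempty trace and of the minimal elements of the sets $\sep{c}$ with
$c\in B\cap A$. This set is finite by narrowness. Let $(T_p)_{p\in P}$ be the
resulting family. The set
\[
  O_p:=\{h\in X_a\mid p\cap A\subseteq h\}\setminus(F\setminus U_p)
\]
is open and contains $U_p$, hence $T_p$. Let $g$ be given by
Lemma~\ref{lem:enlarge}.

Let $h\in F$. The first half of \eqref{eq:control} gives
$t(h)\subseteq g^{-1}(h)$. If $p=g^{-1}(h)$ is nonempty, the second half gives
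$h\in O_p\cap F\subseteq U_p$, that is, $p\subseteq t(h)$. Hence
$g^{-1}(h)=t(h)$. So $g(x)$ and $x$ agree on $F$, and $g$ is injective because
$P\subseteq t(F)$.

Finally, let $c\in B\cap A$ and $h\in X_a$. If $g(c)\in h$, then $c$ belongs
to $p=g^{-1}(h)$, and $h\in O_p$ yields $c\in h$. If $c\in h$, then $h$ lies
above a minimal element $k$ of $\sep{c}$, so $h\in T_{t(k)}$ and
$c\in t(k)\subseteq g^{-1}(h)$. Thus $\sep{g(c)}=\sep{c}$, and $g(c)=c$.
\end{proof}

\section{Transferring sentences to the profinite completion}
\label{sec:transfer}

\subsection{The transfer theorem}

Formulas are written in the first-order language $L_{\M}=\{m\}$. A formula is
\emph{positive} if it is built from equations with $\wedge$, $\vee$, $\forall$
and $\exists$.

\begin{theorem}\label{thm:transfer}
Let $\alg{A}$ be a median algebra.
\begin{enumerate}
\item\label{it:univ} For every universal formula $\varphi(x)$ with at most one
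free variable and every $a\in A$,
\[
  \alg{A}\models\varphi(a)\quad\iff\quad\hat{\alg{A}}\models\varphi(a).
\]
In particular, a universal sentence holds in $\alg{A}$ if and only if it holds
in all the subalgebras of $\hat{\alg{A}}$.
\item\label{it:ec} If $\alg{A}$ is narrow, the same equivalence holds with any
finite number of parameters from $A$, that is, $\alg{A}$ is existentially
closed in $\hat{\alg{A}}$. In particular, every $\exists\forall$ sentence true
in $\alg{A}$ is true in $\hat{\alg{A}}$.
\item\label{it:impl} If $\alg{A}$ is narrow, then every sentence
$\forall\mathbf{x}\,(\alpha\to\beta)$, with $\alpha$ quantifier-free and
$\beta$ positive, that is true in $\alg{A}$ is true in $\hat{\alg{A}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{it:univ} Universal formulas pass to subalgebras. Conversely, suppose
that the quantifier-free part of $\varphi(a)$ fails at a tuple $\mathbf{y}$ of
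$\hat{\alg{A}}$. The subalgebra generated by $a$ and $\mathbf{y}$ is finite.
Theorem~\ref{thm:embed} embeds it into $\alg{A}$ by a map $g$ fixing $a$, and
the quantifier-free part fails at $g(\mathbf{y})$.

\eqref{it:ec} Argue in the same way with Theorem~\ref{thm:approx}. For an
$\exists\forall$ sentence, take its witnesses in $A$ as parameters.

\eqref{it:impl} Write $\gamma^{\alg{C}}$ for the set of tuples that satisfy a
formula $\gamma$ in $\alg{C}$, and take closures in the powers of
$\hat{\alg{A}}$. A standard induction from the theory of compact algebras
shows that
$\overline{\gamma^{\alg{A}}}\subseteq\gamma^{\hat{\alg{A}}}$ for positive
$\gamma$. Indeed, equations define closed sets, and the steps for $\wedge$ and
$\vee$ are immediate. The set $(\exists y\,\gamma)^{\alg{A}}$ lies in the
projection of $\overline{\gamma^{\alg{A}}}$, which is closed by compactness.
If $E=(\forall y\,\gamma)^{\alg{A}}$, then
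$E\times A\subseteq\gamma^{\alg{A}}$, and so
$\overline{E}\times\hat{A}\subseteq\overline{\gamma^{\alg{A}}}$ by density.

Now let $\mathbf{x}$ satisfy $\alpha$ in $\hat{\alg{A}}$.
Theorem~\ref{thm:approx}, applied to the subalgebra generated by $\mathbf{x}$,
shows that every neighbourhood of $\mathbf{x}$ meets $\alpha^{\alg{A}}$. Since
$\alpha^{\alg{A}}\subseteq\beta^{\alg{A}}$, we obtain
$\mathbf{x}\in\overline{\beta^{\alg{A}}}\subseteq\beta^{\hat{\alg{A}}}$.
\end{proof}

Item~\eqref{it:univ} replaces the sufficient condition of
\cite[Theorem~7.4(1)]{Teheux} by a necessary and sufficient one. It also shows
that every algebra between $\alg{A}$ and $\hat{\alg{A}}$ has the universal
theory of $\alg{A}$. This applies to the conditional canonical extensions of
the median semilattices of $\alg{A}$ \cite[Theorem~6.8]{Teheux}, with the
basepoint named. For lattices it takes the following form.

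\begin{corollary}\label{cor:lattices}
A bounded distributive lattice $\alg{L}$ and its canonical extension
$\alg{L}^\delta$ satisfy the same universal sentences of the language
$\{\wedge,\vee,0\}$. In particular, they have the same finite sublattices up
to isomorphism.
\end{corollary}
\begin{proof}
With the lattice median, $\alg{L}^\delta$ is the profinite completion of the
median algebra $\alg{L}$ \cite[Corollary~5.8]{Teheux}. By
Theorem~\ref{thm:embed}, a finite sublattice of $\alg{L}^\delta$ that contains
$0$ has a median embedding into $\alg{L}$ that fixes $0$. This embedding
preserves $x\wedge y=m(0,x,y)$, hence the order. It preserves joins as well,
since $x\vee y=m(x,y,z)$ for every upper bound $z$ of $x$ and $y$.
\end{proof}

\subsection{Limits of the transfer}

\begin{example}\label{ex:fence}
\emph{Without narrowness, transfer fails for universal formulas with two
parameters and for $\exists\forall$ sentences.}
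Let $Y_1$ and $Y_2$ be disjoint copies of the infinite fence
$y_0<y_1>y_2<\cdots$. Let $Y$ be the one-point compactification of the
discrete space $Y_1\cup Y_2$, with no further comparabilities. Principal
up-sets and down-sets are finite, so $Y$ is a Priestley space. Let $\alg{L}$
be its lattice of clopen up-sets. A complemented element of $\alg{L}$ is a
clopen union of some of $Y_1$, $Y_2$ and $\{\infty\}$, hence is $\emptyset$ or
$Y$. Therefore $\alg{L}\models\pi(0,1)$, where $\pi(u,v)$ is the conjunction
of $\forall x\; m(u,x,v)=x$ and
\[
  \forall x\forall y\,\bigl((m(x,y,u)=u\wedge m(x,y,v)=v)\to
  (x=u\vee x=v)\bigr).
\]
The completion $\hat{\alg{L}}=\alg{L}^\delta$ is the lattice of all up-sets of
$Y$ \cite{GehrkeJonsson}, so it is a product of two nontrivial factors. If
$u=(u_1,u_2)$ and $v=(v_1,v_2)$ satisfy the first conjunct in it, then
$u_1\neq v_1$ and $u_2\neq v_2$. The elements $x=(u_1,v_2)$ and $y=(v_1,u_2)$
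then violate the second conjunct. So $\exists u\exists v\,\pi$ fails in
$\hat{\alg{L}}$.

The embedding of $\alg{L}$ into $\alg{L}^\delta$ is not even pure. If $c_i$ is
the singleton of a maximal point of $Y_i$, then $\alg{L}^\delta$ contains
complementary elements $x\geq c_1$ and $y\geq c_2$, and $\alg{L}$ does not.
\end{example}

\begin{example}\label{ex:Z}
\emph{Positivity cannot be dropped in
Theorem~\ref{thm:transfer}\eqref{it:impl}.}
The sentence $\forall x\forall y\exists z\,(z\neq y\wedge m(x,y,z)=y)$ holds
in the chain $\Z$. It fails in $\hat{\Z}=\Z\cup\{\pm\infty\}$ at $x=0$ and
$y=+\infty$.
\end{example}

\begin{example}\label{ex:other}
\emph{Universal sentences do not transfer to arbitrary Boolean
compactifications, even in rank two.}
The sentence $\sigma$ states that there are no five distinct elements
$x_0,\dots,x_4$ such that any three of the \emph{leaves} $x_1,\dots,x_4$ have
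median $x_0$. Consider the median subalgebra
\[
  A=\{(1/n,0),\ (1/n,1),\ (-1/n,0),\ (-1/n,-1)\mid n\geq1\}
\]
of $\R^2$. Its closure $\alg{K}$ in $\R^2$ is a countable compact median
algebra, hence a Boolean topological one. The sentence $\sigma$ fails in
$\alg{K}$, with $x_0=(0,0)$ and leaves $(\pm1,0)$ and $(0,\pm1)$.

Suppose that it fails in $\alg{A}$. Each of the four open half-planes to the
left of, to the right of, above and below $x_0$ contains at most one leaf, and
each leaf lies in at least one of them. So each half-plane contains a leaf
that lies in no other. One leaf is then directly above $x_0$ and one directly
below it. But no vertical line contains three points of $A$. Hence
$\alg{A}\models\sigma$.

Since $\alg{K}$ is a homomorphic image of $\hat{\alg{A}}$
\cite[Proposition~4.8(2)]{Teheux}, Theorem~\ref{thm:transfer}\eqref{it:univ}
does not extend to such images, and density alone cannot prove it.
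\end{example}

\section{First-order correspondents}\label{sec:corr}

A first-order sentence $\chi$ of $L_{\Poc}=\{\leq,{}^\co,0,1\}$ is a
\emph{correspondent} of a sentence $\varphi$ of $L_{\M}$ if, for every bounded
poc set $\alg{X}$, we have $\alg{X}_+\models\varphi$ exactly when
$\alg{X}\models\chi$. For a finite median algebra $\alg{B}$, let
$\varphi_{\alg{B}}$ be the universal sentence stating that no subalgebra is
isomorphic to $\alg{B}$. By Lemma~\ref{lem:onto}, it fails in $\alg{X}_+$ if
and only if $\alg{X}$ maps onto $\alg{B}^+$.

\subsection{Obstructions of bounded size}

We show that this last condition can be tested on substructures of bounded
size. We use Dilworth's theorem \cite{Dilworth}, by which a poset, finite or
not, whose antichains have at most $d<\infty$ elements is a union of $d$
chains. The idea of using a chain partition to confine each unknown to a chain
also appears in algorithms for posets of bounded width \cite{BGS}.

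\begin{proposition}\label{prop:local}
Let $\alg{P}$ be a bounded poc set with exactly $2n\geq2$ proper elements
$p_1,p_1^\co,\dots,p_n,p_n^\co$, and let $N=(2n+6)\,3^{4n^4}$. For a bounded
poc set $\alg{X}$, the following conditions are equivalent.
\begin{enumerate}
\item\label{it:glob} Some morphism maps $\alg{X}$ onto $\alg{P}$.
\item\label{it:loc} There are $h_1,\dots,h_n\in X$ such that, for all
$k_1,\dots,k_N\in X$, the substructure generated by the $h_i$ and the $k_j$
has a morphism into $\alg{P}$ that sends each $h_i$ to $p_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition~\eqref{it:glob} implies~\eqref{it:loc} by restriction.
Assume~\eqref{it:loc}. The set $F=\{h_1,h_1^\co,\dots,h_n,h_n^\co\}$ then
consists of $2n$ distinct proper elements. Define $f\colon F\to P$ by
$f(h_i)=p_i$ and $f(h_i^\co)=p_i^\co$. Let $Z=\up F\cap\down F$ be the set of
elements of $X$ that lie between two members of $F$. It contains $F$ and is
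closed under ${}^\co$. Fix an ultrafilter $u$ of $\alg{X}$.

\textit{A reduction.} It suffices to find an order preserving map
$\lambda\colon Z\to P$ such that $f\leq\lambda$ on $F$ and
\begin{equation}\label{eq:half}
  \lambda(h)\leq\lambda(h^\co)^\co\qquad\text{for all }h\in Z.
\end{equation}
Indeed, extend such a map by the value $0$ on the down-set $X\setminus\up F$
and by the value $1$ on the up-set $\up F\setminus\down F$. The extension is
order preserving. It satisfies the inequality in \eqref{eq:half} on all of
$X$, because for $h\notin Z$ one of $h$ and $h^\co$ lies outside $\up F$. Set
\[
  \psi(h)=\lambda(h)\ \text{ if }h\notin u,
  \qquad
  \psi(h)=\lambda(h^\co)^\co\ \text{ if }h\in u.
\]
The map $\psi$ commutes with ${}^\co$ and sends $0$ to $0$. It is order
preserving on $u$ and on its complement. If $h\leq k$ with $h\notin u$ and
$k\in u$, then $\psi(h)\leq\lambda(k)\leq\psi(k)$. So $\psi$ is a morphism.
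For $e\in F$ we have
\[
  f(e)\leq\lambda(e)\leq\lambda(e^\co)^\co\leq f(e^\co)^\co=f(e),
\]
so $\psi$ extends $f$ and is onto.

\textit{Many transverse elements.} The reduction only used the fact that $F$
consists of $2n$ distinct proper elements. If $\alg{X}$ contains $n$ pairwise
transverse proper elements, apply it with these in place of the $h_i$. Then
$F$ is an antichain, so $Z=F$, and $\lambda=f$ is as required. We may
therefore assume that $\alg{X}$ contains no such family.

\textit{Lists.} Let $e,e'\in F$. Two incomparable elements $h$ and $k$ between
$e$ and $e'$ are transverse, since $h\leq k^\co$ would give $e\leq e^\co$ and
$k^\co\leq h$ would give $(e')^\co\leq e'$. By Dilworth's theorem, the
elements between $e$ and $e'$ are covered by at most $n$ chains. Hence
$Z\cap u$ can be partitioned into chains $C_1,\dots,C_w$ with $w\leq4n^3$.

A \emph{list} $L$ is a choice of a maximal chain $L_i$ of $\alg{P}$ for each
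$i\leq w$. We write $L(h)=L_i$ for $h\in C_i$ and $L(h)=L_i^\co$ for
$h\in C_i^\co$, which defines $L(h)$ for all $h\in Z$. A chain of $\alg{P}$
contains at most one element of each pair $\{p_j,p_j^\co\}$. So it has at most
$n+2$ elements, there are at most $3^n$ maximal chains, and there are at most
$3^{4n^4}$ lists.

\textit{Propagation.} Fix a list $L$. A \emph{path} to $h\in Z$ is a sequence
$z_0\leq\dots\leq z_s=h$ in $Z$ with $z_0\in F$ and $s\geq0$. Let $v_0$ be the
least element of $L(z_0)$ above $f(z_0)$, and for $j\geq1$ let $v_j$ be the
least element of $L(z_j)$ above $v_{j-1}$. These exist because maximal chains
contain $1$. Call $v_s$ the \emph{value} of the path. Every $h\in Z$ has a
path, and the values of its paths lie in the finite chain $L(h)$. Let
$\lambda_L(h)$ be the greatest of them. The map $\lambda_L$ is order
preserving, since paths can be prolonged, and $f\leq\lambda_L$ on $F$.

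If $0<j<s$ and $v_j=v_{j-1}$, then deleting $z_j$ does not change the value. A
shortest path to $h$ with value $\lambda_L(h)$ thus satisfies
$v_0<\dots<v_{s-1}$, and has at most $n+3$ terms.

\textit{Choice of the list.} Suppose that no $\lambda_L$ satisfies
\eqref{eq:half}. For each list $L$, choose $h_L\in Z$ at which it fails,
together with paths to $h_L$ and $h_L^\co$ that have at most $n+3$ terms and
values $\lambda_L(h_L)$ and $\lambda_L(h_L^\co)$. Altogether these paths
involve at most $N$ elements. By~\eqref{it:loc}, the map $f$ extends to a
morphism $\theta\colon\alg{Y}\to\alg{P}$ on a substructure $\alg{Y}$ that
contains all of them. Each $\theta(Y\cap C_i)$ is a chain, so there is a list
$L$ with $\theta(h)\in L(h)$ for all $h\in Y\cap Z$. For this list, induction
gives $v_j\leq\theta(z_j)$ along every path contained in $Y$. Therefore
\[
  \lambda_L(h_L)\leq\theta(h_L)=\theta(h_L^\co)^\co
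  \leq\lambda_L(h_L^\co)^\co,
\]
which contradicts the choice of $h_L$.
\end{proof}

\subsection{The correspondence theorem}

\begin{theorem}\label{thm:corr}
Every universal sentence $\varphi$ of $L_{\M}$ has a correspondent of the form
$\forall\mathbf{h}\,\exists\mathbf{k}\,\gamma$, where $\gamma$ is built from
atomic formulas by conjunctions and disjunctions. This correspondent can be
computed from $\varphi$.
\end{theorem}
\begin{proof}
First let $\varphi=\varphi_{\alg{B}}$, where $\alg{B}$ has at least two
elements. Let $p_1,\dots,p_n$ and $N$ be as in Proposition~\ref{prop:local}
for $\alg{P}=\alg{B}^+$. Take variables $h_1,\dots,h_n,k_1,\dots,k_N$, and let
$T$ consist of the terms $0$, $1$, $z$ and $z^\co$, where $z$ is one of these
variables. Let $V$ be the finite set of maps $v\colon T\to P$ such that
$v(0)=0$, $v(1)=1$, $v(h_i)=p_i$ for all $i$, and $v(z^\co)=v(z)^\co$ for all
variables $z$. Set
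\[
  \chi_{\alg{B}}:=\forall h_1\cdots\forall h_n\,\exists k_1\cdots\exists k_N
  \bigwedge_{v\in V}\
  \bigvee_{\substack{s,s'\in T\\ v(s)\not\leq v(s')}} s\leq s'.
\]
The quantifier-free part fails under an assignment in $\alg{X}$ exactly when,
for some $v\in V$, every inequality $s\leq s'$ true in $\alg{X}$ entails
$v(s)\leq v(s')$. Such a $v$ gives the same value to terms that denote the
same element. It thus amounts to a morphism from the generated substructure
into $\alg{P}$ that sends each $h_i$ to $p_i$. By
Proposition~\ref{prop:local} and Lemma~\ref{lem:onto}, the sentence
$\chi_{\alg{B}}$ fails in $\alg{X}$ if and only if $\alg{B}$ embeds into
$\alg{X}_+$.

Now let $\varphi$ be any universal sentence, with $r$ variables. The median
algebras with at most $r$ generators are the quotients of a finite free
algebra, so those in which $\varphi$ fails can be listed effectively. Over
median algebras, $\varphi$ is equivalent to the conjunction of the sentences
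$\varphi_{\alg{B}}$ for the listed algebras $\alg{B}$. If there are none, take
the correspondent $0\leq1$. If one of them has a single element, take
$1\leq0$. Otherwise take the conjunction of the $\chi_{\alg{B}}$, in prenex
form.
\end{proof}

The existential quantifiers cannot be removed, since $\sigma$ has no universal
correspondent \cite[\S8]{Teheux}. Nor does the theorem survive a quantifier
alternation in $\varphi$.

\begin{example}\label{ex:crown}
\emph{The sentence $\iota:=\exists u\exists v\forall x\; m(u,x,v)=x$ has no
correspondent, and hence neither has its negation.}
Let $\Gamma$ be the comparability graph on the proper elements of $\alg{X}$.
We claim that $\alg{X}_+\models\iota$ if and only if no component of $\Gamma$
contains a pair $\{h,h^\co\}$. If $u$ and $v$ witness $\iota$, then $u\cap v$
lies in every ultrafilter, so $u\cap v=\{1\}$. The proper elements are then
partitioned into two up-sets that ${}^\co$ exchanges, and each of them is a
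union of components. Conversely, if ${}^\co$ fixes no component, choose one
component from each exchanged pair. Together with $1$, the chosen components
form an ultrafilter $u$ and the others an ultrafilter $v$, and these witness
$\iota$.

For odd $n\geq3$, let $\alg{X}_n$ have $\Z/2n\Z$ as its set of proper
elements, with $i<i\pm1$ for even $i$ and with $i^\co=i+n$. Its graph is a
cycle, so $\iota$ fails in $(\alg{X}_n)_+$. Since $i$ and $i^\co$ are always
at distance $n$, no proper element of a non-principal ultraproduct $\alg{X}$
of the $\alg{X}_n$ is connected to its complement. Hence
$\alg{X}_+\models\iota$, and \L o\'s's theorem rules out a correspondent.
\end{example}

\subsection{Closure under homomorphic images}

The sentence $\varphi_{\alg{B}}$ has a universal correspondent exactly when
its class of models $\Mod(\varphi_{\alg{B}})$ is closed under homomorphic
images \cite[Proposition~8.2]{Teheux}. Question~8.4(1) of \cite{Teheux} asks
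whether this is equivalent to the injectivity of $\alg{B}^*$ among Boolean
topological bounded poc sets. It is not.

\begin{proposition}\label{prop:noninj}
There is a finite median algebra $\alg{B}$ such that
$\Mod(\varphi_{\alg{B}})$ is closed under homomorphic images and $\alg{B}^*$
is not injective.
\end{proposition}
\begin{proof}
Let $E$ be the poset on the twelve elements $a_i$, $b_i$, $e_i$, for
$0\leq i\leq3$, whose order is generated by
\[
  a_i<e_i,\qquad b_i<e_i,\qquad e_0<e_2,\qquad e_0<e_3,\qquad e_1<e_3.
\]
Let $\alg{Q}$ be the bounded poc set formed by $E$, a dual copy $E^\co$ and
two bounds, with no comparability between $E$ and $E^\co$. The only
incomparable pair with a common lower bound in $E$ is $\{e_2,e_3\}$, and its
meet is $e_0$. So $E\cup\{0,1\}$ is a lattice, and hence so is $\alg{Q}$. Let
$\alg{P}$ be the substructure obtained by deleting $e_0$ and $e_0^\co$, and
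let $\alg{B}=\alg{P}_+$, so that $\alg{B}^+\cong\alg{P}$.

No element of $\alg{P}$ lies above $a_0$ and $b_0$ and below $e_2$ and $e_3$.
Thus $\alg{P}$ is not a retract of $\alg{Q}$, and it is not injective. There
is nevertheless a morphism from $\alg{Q}$ onto $\alg{P}$. It is given on $E$
by $a_i\mapsto a_{i+1}$ and $b_i\mapsto b_{i+1}$, with indices modulo $4$, and
by $e_0\mapsto e_1\mapsto e_2\mapsto e_3\mapsto1$.

Suppose that $\alg{B}$ embeds into a homomorphic image of $\alg{A}$. Then
$\alg{B}$ is a homomorphic image of a finite subalgebra $\alg{C}$ of
$\alg{A}$, so we may regard $\alg{P}$ as a substructure of $\alg{C}^+$. The
inclusion of $\alg{P}$ into $\alg{Q}$ extends to a morphism
$\alg{C}^+\to\alg{Q}$, one pair $\{h,h^\co\}$ at a time. At each step, send
$h$ to the join of the values already assigned below $h$, and $h^\co$ to the
complement of this join. The image of the extension is $\alg{P}$ or $\alg{Q}$.
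In both cases $\alg{C}^+$ maps onto $\alg{P}$, so $\alg{B}$ embeds into
$(\alg{C}^+)_+\cong\alg{C}$ by Lemma~\ref{lem:onto}, and hence into $\alg{A}$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

Universal sentences about median algebras thus share the two features of the
Sahlqvist formulas of modal logic. They are preserved by the completion, and
they have computable first-order correspondents.

Some parts of \cite[Question~8.4]{Teheux} are not settled here. We give no
structural description of the finite algebras $\alg{B}$ for which
$\Mod(\varphi_{\alg{B}})$ is closed under homomorphic images, and no
correspondents beyond the Boolean combinations of universal sentences.
Theorem~\ref{thm:transfer}\eqref{it:impl} supplies a syntactic class of
preserved $\forall\exists$ sentences, as asked in item~(4) of that question,
but only for narrow algebras. We also made no attempt to optimize the bound in
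Proposition~\ref{prop:local}.

\begin{question}
\begin{enumerate}
\item Does Theorem~\ref{thm:transfer}\eqref{it:impl} hold for all median
algebras?
\item Which median algebras are existentially closed in their profinite
completion?
\item Can the bound $N$ of Proposition~\ref{prop:local} be made polynomial in
$n$?
\end{enumerate}
\end{question}

\end{document}
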